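# Optimal monotonicity and log-concavity for the polymatroid Tutte polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guan, Jin and Kálmán proved that two one-variable specializations of the polymatroid Tutte polynomial, the interior and exterior polynomials, are monotone under inclusion and under minors. We prove a monotonicity theorem for the full two-variable polynomial. It is optimal: it determines every linear functional of the polynomial that is monotone under inclusion. We also extend Brylawski's minor inequality to polymatroids. Finally, we show that a monotone four-variable transform of the polynomial is denormalized Lorentzian. Consequently, the interior and exterior polynomials of every polymatroid are log-concave.

## 1. Introduction

Let $E$ be a set of size $n\ge1$, and let $\varepsilon_i$ denote the unit vectors of $\mathbb Z^E$. As in [BKP, GJK], a *polymatroid* on $E$ is a nonempty finite set $P\subset\mathbb Z^E$ satisfying the exchange axiom: if $u,v\in P$ and $u_i>v_i$, then there is $k$ with $u_k<v_k$ such that $u-\varepsilon_i+\varepsilon_k$ and $v+\varepsilon_i-\varepsilon_k$ lie in $P$. We identify a matroid with the set of indicator vectors of its bases. Throughout,
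$$z:=x+y-1 .$$

Order $E$ linearly. An index $i$ is *internally active* for $u\in P$ if $u-\varepsilon_i+\varepsilon_k\notin P$ for all $k<i$. It is *externally active* if $u+\varepsilon_i-\varepsilon_k\notin P$ for all $k<i$. The polymatroid Tutte polynomial of Bernardi, Kálmán and Postnikov is
$$\mathscr T_P(x,y)=\sum_{u\in P}x^{oi(u)}y^{oe(u)}z^{ie(u)},$$
where $oi$, $oe$ and $ie$ count the indices that are active only internally, only externally, and in both senses. It is independent of the order and invariant under translation [BKP]. The interior and exterior polynomials are
$$I_P(x)=x^n\mathscr T_P(1/x,1),\qquad X_P(y)=y^n\mathscr T_P(1,1/y).$$
For a matroid $M$ of rank $r$ with classical Tutte polynomial $T_M$, we have by [BKP]
$$\mathscr T_M(x,y)=x^{n-r}y^r\,T_M(z/y,\,z/x).\tag{1}$$
Inequalities between polynomials are meant coefficientwise.

### Previous results

Guan, Jin and Kálmán [GJK, Theorems 4.1 and 4.6] used their deletion-contraction formula to prove that $I_{P'}\le I_P$ and $X_{P'}\le X_P$ whenever $P'\subseteq P$ or $P'$ is a minor of $P$. They also showed that $\mathscr T_{P'}\le\mathscr T_P$ can fail in both situations [GJK, Remark 4.8].

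For $P'\subseteq P$, the inequality $\mathscr T_{P'}(x+1,y+1)\le \mathscr T_P(x+1,y+1)$ can be deduced from the monotonicity of discrete mixed volumes [JS] and the lattice-point description of $\mathscr T_P$ [CF, BKP].

More is known for matroids.

- Brylawski [Br] proved that $T_N\le T_M$ when $N$ is a nonempty minor of a connected matroid $M$.
- Cho and Oxley [CO] proved that, for $N\subsetneq M$ and $\xi,\eta>0$, the number $T_M(\xi,\eta)-T_N(\xi,\eta)$ has the sign of $\xi+\eta-\xi\eta$.
- Berget, Eur, Spink and Tseng [BEST] proved that a four-variable transform of $T_M$ is denormalized Lorentzian. This contains the log-concavity of matroid $h$-vectors [ADH, BST]. They asked how their results generalize to polymatroids.

Beyond matroids, Thawinrak [Th] recently proved ultra-log-concavity for the support enumerators of Minkowski sums of simplices, which form a special class of interior polynomials.

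### New results

Let $\mathcal C_m$ be the set of finite, possibly empty, sums of products $x^iy^jz^k$ with $i,j,k\ge0$ and $i+j+k\le m$. The first index is always active in both senses, so $\mathscr T_P\in z\,\mathcal C_{n-1}$.

**Theorem 1 (inclusion).** *Let $P'\subseteq P$ be polymatroids on $n\ge2$ elements. Then*
$$\mathscr T_P-\mathscr T_{P'}\in z\,\mathcal C_{n-2}.$$
*More precisely, the difference is a sum of exactly $|P\setminus P'|$ polynomials of the form*
$$x^iy^j(x+y-1)^{k+1},\qquad i,j,k\ge0,\quad i+j+k\le n-2.\tag{2}$$

For example, in the counterexample of [GJK, Remark 4.8] the difference is $z(4x+3y+2)$.

**Theorem 2 (optimality).** *Fix $n\ge2$. The closed convex cone generated by all differences in Theorem 1 is polyhedral, and its extreme rays are spanned by the $\binom{n+1}{3}$ polynomials (2). Hence a linear functional $\lambda$ on $\mathbb R[x,y]$ satisfies $\lambda(\mathscr T_{P'})\le\lambda(\mathscr T_P)$ for all $P'\subseteq P$ on $n$ elements if and only if it is nonnegative on the polynomials (2).*

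**Corollary 3.** *Fix $n\ge3$ and real numbers $x_0,y_0$. The coefficientwise inequality*
$$\mathscr T_{P'}(x+x_0,\,y+y_0)\le\mathscr T_P(x+x_0,\,y+y_0)$$
*holds for all $P'\subseteq P$ on $n$ elements if and only if $x_0\ge0$, $y_0\ge0$ and $x_0+y_0\ge1$.*

The inclusion theorem of [GJK] concerns only the terms free of $y$ at $(x_0,y_0)=(0,1)$ and the terms free of $x$ at $(1,0)$. Their counterexample concerns the point $(0,0)$.

A *separator* of $P$ is a set $S\subseteq E$ such that $u(S)=\sum_{i\in S}u_i$ is constant on $P$. We call $P$ *connected* if its only separators are $\emptyset$ and $E$.

**Theorem 4 (minors).** *Let $R=P\backslash A/B$ be a minor with nonempty ground set, and let $m=|A\cup B|$.*

1. *We have $\mathscr T_P-z^m\mathscr T_R\in z\,\mathcal C_{n-2}$.*
2. *Suppose $A\cup B$ contains no nonempty separator of $P$, as is the case when $P$ is connected. Then $\mathscr T_P-x^iy^j\mathscr T_R\in z\,\mathcal C_{n-1}$ for some $i,j\ge0$ with $i+j=m$.*

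Setting $y=1$ or $x=1$ in part 1 gives the minor theorem of [GJK]. Part 2 extends Brylawski's theorem, as explained in Section 5.

Our last theorem adds nonlinear and higher-order inequalities. Define
$$L_P(a,b,c,d)=\frac{(c+d)^n}{a+b}\;\mathscr T_P\!\left(\frac{a+d}{c+d},\,\frac{b+c}{c+d}\right).$$
This is a homogeneous polynomial of degree $n-1$, and it determines $\mathscr T_P$. A homogeneous polynomial $\sum_\mu\gamma_\mu w^\mu$ is *denormalized Lorentzian* if $\sum_\mu\gamma_\mu w^\mu/\mu!$ is Lorentzian in the sense of [BH].

**Theorem 5.** *Let $P$ be a polymatroid on $E$.*

1. *If $P'\subseteq P$ is a polymatroid, then $L_{P'}\le L_P$.*
2. *The polynomial $L_P$ is denormalized Lorentzian.*
3. *For polymatroids $R_1,\dots,R_k$ on $E$, with $+$ denoting Minkowski sum,*
$$\sum_{S\subseteq[k]}(-1)^{k-|S|}\,L_{P+\sum_{i\in S}R_i}\ \ge\ 0 .$$

**Corollary 6.** *The coefficients of each of the following polynomials form a log-concave sequence without internal zeros, and hence a unimodal sequence:*

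1. *the interior and exterior polynomials of any polymatroid, and in particular of any hypergraph;*
2. *the $h^*$-polynomial of the root polytope (edge polytope) of any connected bipartite graph;*
3. *the support enumerator $\sum_{u\in J}x^{|\operatorname{supp}u|}$, where $J$ is the set of lattice points in the independence polytope of any integral polymatroid.*

Thawinrak [Th] conjectures that the polynomials in part 3 are ultra-log-concave. We prove only log-concavity.

Theorems 1, 2 and 4 have elementary proofs. Theorem 5 uses three results of [BEST], which are stated in Section 6.

## 2. Preliminaries

We use the following standard facts; see [Fu].

**(F1)** A nonempty intersection of $P$ with a coordinate box is a polymatroid. Any two elements of $P$ are joined by a path in $P$ whose steps have the form $\varepsilon_i-\varepsilon_k$. Minkowski sums of polymatroids are polymatroids.

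**(F2)** The rank function $f(S)=\max_{u\in P}u(S)$ is submodular and determines $P$. A set $S$ is *tight* for $v\in P$ if $v(S)=f(S)$. The tight sets for $v$ are closed under union and intersection.

For a linear order $\sigma$ on $E$, let $v_\sigma(P)$ be the lexicographically largest element of $P$. It is the unique element for which all initial segments of $\sigma$ are tight. It maximizes $\langle t,\cdot\rangle$ on $P$ whenever $t$ is weakly decreasing along $\sigma$, and it is the only maximizer when $t$ is strictly decreasing.

**(F3)** If $E=A\sqcup B\sqcup F$, the minor $P\backslash A/B$ is the polymatroid on $F$ with rank function $S\mapsto f(S\cup B)-f(B)$. If $B$ and $B\cup F$ are tight for $v\in P$, then
$$P\backslash A/B=\{u|_F:\ u\in P,\ u|_{A\cup B}=v|_{A\cup B}\}.$$

Let $n\ge2$ and $e\in E$. By (F1), the values of $u_e$ on $P$ form an integer interval $[\ell,h]$, the *range* of $e$. For $j$ in this range, the *slice*
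$$P_j=\{u|_{E-e}:\ u\in P,\ u_e=j\}$$
is a polymatroid. The end slices are $P_\ell=P\backslash e$ and $P_h=P/e$. The deletion-contraction formula [GJK, Theorems 3.4 and 3.5], whose cases $h-\ell\le1$ are due to [BKP], states that
$$\mathscr T_P=\begin{cases}z\,\mathscr T_{P_\ell}&\text{if }\ell=h,\\[2pt] x\,\mathscr T_{P_\ell}+y\,\mathscr T_{P_h}+\sum_{\ell<j<h}\mathscr T_{P_j}&\text{if }\ell<h.\end{cases}\tag{3}$$
For $n=1$ we have $\mathscr T_P=z$.

## 3. Proof of Theorem 1

It suffices to prove membership in $z\,\mathcal C_{n-2}$. The number of summands then follows by setting $x=y=1$, since $\mathscr T_P(1,1)=|P|$.

We use induction on $n$ and, for fixed $n$, on $|P\setminus P'|$. If $n=2$, every slice is a point, so (3) gives $\mathscr T_P=z(z+|P|-1)$. Thus $\mathscr T_P-\mathscr T_{P'}=|P\setminus P'|\,z$.

Now let $n\ge3$ and $P'\subsetneq P$.

*Case 1: some $e\in E$ has the same range in $P$ and in $P'$.* Then (3) has the same weights for both polymatroids, so
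$$\mathscr T_P-\mathscr T_{P'}=\sum_j\omega_j\,\bigl(\mathscr T_{P_j}-\mathscr T_{P'_j}\bigr),\qquad \omega_j\in\{1,x,y,z\}.$$
Since $P'_j\subseteq P_j$, each bracket lies in $z\,\mathcal C_{n-3}$ by induction. Hence the sum lies in $z\,\mathcal C_{n-2}$. This step parallels the inductions in [GJK] and [CO].

*Case 2: there is a polymatroid $P''$ with $P'\subsetneq P''\subsetneq P$.* Apply the induction hypothesis to the two inclusions and add.

We show that one of these cases always occurs. Suppose neither does, and let $e\in E$. The range of $e$ in $P'$ is a proper subinterval of its range in $P$, so it misses an endpoint $c_e$ of the latter. By (F1), the set $\{u\in P:u_e\ne c_e\}$ is a polymatroid. It contains $P'$ and is properly contained in $P$. As Case 2 fails,
$$P'=\{u\in P:\ u_e\ne c_e\}\qquad\text{for every }e\in E.$$
Therefore every $u\in P\setminus P'$ differs from every $v\in P'$ in all $n$ coordinates. But a path as in (F1) from $P'$ to $P\setminus P'$ contains such a pair that differs in only two coordinates. This contradicts $n\ge3$. ∎

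**Remark.** The slices used here can leave the class of hypergraphical polymatroids, which answers [GJK, Question 6.1] negatively. Take a 4-cycle together with one hyperedge $e$ containing all four vertices. The slice $u_e=1$ is $U_{2,4}$. A hypergraph whose hyperedges all have rank one is a graph, and $U_{2,4}$ is not graphic.

## 4. Optimality

**Proof of Theorem 2.** Let $K$ be the convex cone generated by the polynomials (2). It is finitely generated, hence closed, and it contains all the differences by Theorem 1. We show that each generator is a limit of positive multiples of differences.

Fix $i,j,k\ge0$ with $l:=n-2-i-j-k\ge0$. Let $M$ be the uniform matroid of rank $j+1$ on $i+j+2$ elements. Remove one basis to obtain a matroid $M'$, in which the removed set is a circuit-hyperplane. Only the rank of this set changes, so the corank-nullity expansion gives
$$T_M(\xi,\eta)-T_{M'}(\xi,\eta)=1-(\xi-1)(\eta-1)=\xi+\eta-\xi\eta .$$
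By (1) and $x+y-z=1$,
$$\mathscr T_M-\mathscr T_{M'}=x^{i+1}y^{j+1}\left(\frac zy+\frac zx-\frac{z^2}{xy}\right)=x^iy^jz .$$

For a polymatroid $P$, an element $e$ of its ground set and an integer $q\ge0$, put
$$P^{(q)}=\{(u-s\varepsilon_e,\ s):\ u\in P,\ s=0,1,\dots,q\}.$$
This is the Minkowski sum of $P\times\{0\}$ and a segment in a direction $\varepsilon_{e'}-\varepsilon_e$, where $e'$ is the new element. So it is a polymatroid, and the construction preserves inclusions. All its slices at $e'$ are translates of $P$. Hence (3) gives
$$\mathscr T_{P^{(q)}}=(z+q)\,\mathscr T_P\qquad(q\ge0).$$

Apply this construction to the pair $M'\subset M$, first $k$ times with parameter $0$ and then $l$ times with parameter $q$. We obtain a nested pair on $n$ elements with difference
$$x^iy^jz^{k+1}(z+q)^l .$$
Dividing by $q^l$ and letting $q\to\infty$ gives $x^iy^jz^{k+1}$. So the closed cone generated by the differences is $K$.

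It remains to show that each generator $g$ spans an extreme ray. Suppose that $g$ is a nonnegative combination of generators in which $g'$ has a positive coefficient. Then $g'/g$ is bounded on the region $\{x>0,\ y>0,\ z>0\}$. Approaching a general point of each of the three edges of this region shows that the exponents of $x$, $y$ and $z$ in $g'$ are at least those in $g$. Letting $x=y\to\infty$ shows that $\deg g'\le\deg g$. Hence $g'=g$. ∎

**Proof of Corollary 3.** By Theorem 2, the inequality holds for all pairs exactly when every polynomial (2) has nonnegative coefficients after the shift. The shift sends $x$, $y$ and $z$ to
$$x+x_0,\qquad y+y_0,\qquad x+y+(x_0+y_0-1).$$
So the three conditions are sufficient. For necessity, note that after the shift the constant term of $z$ is $x_0+y_0-1$, the coefficient of $y$ in $xz$ is $x_0$, and the coefficient of $x$ in $yz$ is $y_0$. ∎

## 5. Proof of Theorem 4

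Put $D=A\cup B$ and $F=E\setminus D$. Choose an order $\sigma$ that lists $B$, then $F$, then $A$, and let $v=v_\sigma(P)$.

**Part 1.** By (F3), $P$ contains the polymatroid $R\times\{v|_D\}$. By (3), its Tutte polynomial is $z^m\mathscr T_R$. Now apply Theorem 1; the case $n=1$ is trivial.

**Part 2.** We use induction on $m$, the case $m=0$ being trivial. The main step is to remove one element while preserving both the minor and the hypothesis. For connected minors of connected 2-polymatroids, a removal result of this kind appears in [GO].

The tight sets for $v$ form a sublattice of $2^E$ that contains a maximal chain. By Birkhoff's representation theorem, they are the down-sets of a partial order on $E$. Let $G$ be its comparability graph.

A set $S$ is a separator exactly when both $S$ and $E\setminus S$ are tight for $v$, that is, when $S$ is a union of components of $G$. The hypothesis therefore says that every element of $D$ is joined to $F$ by a path in $G$.

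Let $D_0$ consist of the elements of $D$ that are minimal or maximal in the poset $E$. It is nonempty, because $B$ is a down-set, $A$ is an up-set and $D\neq\emptyset$. Choose $e\in D_0$ at the largest distance from $F$ in $G$. We claim that every $g\in D-e$ is joined to $F$ in $G-e$.

- If $g\in D_0$, a shortest path from $g$ to $F$ avoids $e$, by the choice of $e$.
- If $g\notin D_0$, then $g$ lies strictly above a minimal element and strictly below a maximal element. One of these two is different from $e$, and it belongs to $F\cup(D_0-e)$. The claim follows from the previous case.

Let $[\ell,h]$ be the range of $e$. Since $\{e\}$ is not a separator, $\ell<h$. Let $P^*$ be the slice of $P$ at the value $v_e$, and let $v^*=v|_{E-e}$.

If $e$ is minimal, then $v_e=h$ and $P^*=P/e$. In this case $S\subseteq E-e$ is tight for $v^*$ exactly when $S\cup\{e\}$ is tight for $v$. If $e$ is maximal, then $v_e=\ell$ and $P^*=P\backslash e$. In this case $S$ is tight for $v^*$ exactly when it is tight for $v$.

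In both cases, the tight sets for $v^*$ are the down-sets of the induced order on $E-e$. In particular $B-e$ and $(B-e)\cup F$ are tight, so (F3) gives $R=P^*\backslash(A-e)/(B-e)$. By the claim, $D-e$ contains no nonempty separator of $P^*$. By induction,
$$\mathscr T_{P^*}-x^{i'}y^{j'}\mathscr T_R\in z\,\mathcal C_{n-2}\qquad\text{with }i'+j'=m-1 .$$
By (3), we also have $\mathscr T_P-\omega\,\mathscr T_{P^*}\in z\,\mathcal C_{n-1}$, where $\omega=x$ if $v_e=\ell$ and $\omega=y$ if $v_e=h$. Combining the two statements proves part 2. ∎

When $P$ is a matroid, this proof gives $j=v(D)=\operatorname{rk}P-\operatorname{rk}R$. Moreover, (3) then has no middle slices, so every product that occurs has total degree $n$ in $x,y,z$. Dividing by $x^{n-r}y^r$, where $r=\operatorname{rk}P$, and using (1) yields Brylawski's inequality $T_R\le T_P$.

## 6. The Lorentzian property

Part 1 of Theorem 5 follows from Theorem 1, because the transform defining $L_P$ sends the polynomial (2) to
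$$(a+d)^i(b+c)^j(a+b)^k(c+d)^{n-1-i-j-k}.$$
For parts 2 and 3, we express $L_P$ through intersection numbers on a permutohedral variety. We then move these numbers to a larger permutohedral variety, where they involve only classes of matroids.

### 6.1. Results we use

Let $V_E$ be the permutohedral variety, of dimension $n-1$. Its Chow ring is the ring of piecewise polynomial functions on the braid fan in $\mathbb R^E$, modulo the ideal generated by the coordinate functions $t_i$ [BEST, §2]. An order $\sigma$ corresponds to the chamber on which $t$ is weakly decreasing along $\sigma$. Put
$$\alpha=-\min_i t_i,\qquad\beta=\max_i t_i .$$
For a matroid $M$ on $E$, let $B_\sigma$ be the basis with indicator vector $v_\sigma(M)$. The Chern polynomials of the tautological classes $\mathcal S_M^\vee$ and $\mathcal Q_M$ are represented on the chamber $\sigma$ by
$$\mathsf S_M(c)=\prod_{i\in B_\sigma}(1+ct_i),\qquad \mathsf Q_M(d)=\prod_{i\notin B_\sigma}(1-dt_i).$$
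For a Chow class $\gamma$, possibly depending on formal variables, write
$$\langle\gamma\rangle_E=\sum_{i,j\ge0}a^ib^j\int_{V_E}\alpha^i\beta^j\gamma .$$

**(B1)** [BEST, Theorem A]. If $M$ has rank $r$, then
$$\langle\mathsf S_M(c)\mathsf Q_M(d)\rangle_E=\frac{(b+c)^r(a+d)^{n-r}}{a+b}\,T_M\!\left(\frac{a+b}{b+c},\frac{a+b}{a+d}\right).$$
By (1), the right side is $L_M$.

**(B2)** [BEST, Theorem C]. If $N$ is loopless of rank $r$, its Bergman class is the coefficient $[w^{n-r}]\mathsf Q_N(w)$. If a subspace $W\subseteq\mathbb C^E$ realizes $N$, this is the class of the closure in $V_E$ of the intersection of $\mathbb PW$ with the dense torus.

**(B3)** [BEST, Theorem 9.13]. For any matroids $M_1,\dots,M_p$ and $N_1,\dots,N_q$ on $E$, the polynomial
$$\bigl\langle\mathsf S_{M_1}(c_1)\cdots\mathsf S_{M_p}(c_p)\,\mathsf Q_{N_1}(d_1)\cdots\mathsf Q_{N_q}(d_q)\bigr\rangle_E$$
is denormalized Lorentzian. In particular, its coefficients are nonnegative.

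Lorentzian polynomials are closed under differentiation and under setting a variable to zero [BH]. Therefore, taking the coefficient of a fixed power of one variable preserves the denormalized Lorentzian property. A bivariate form is denormalized Lorentzian exactly when its coefficient sequence is nonnegative, log-concave and without internal zeros [BH, Example 2.26].

### 6.2. An intersection formula for polymatroids

For a polymatroid $P$, consider on the chamber $\sigma$ the following power series in $c$ and $d$:
$$\prod_{i\in E}\left(\frac{1+ct_i}{1-dt_i}\right)^{v_\sigma(P)_i}.\tag{4}$$
Interchanging two consecutive elements $i,k$ of $\sigma$ changes $v_\sigma(P)$ by a multiple of $\varepsilon_i-\varepsilon_k$, by (F2). So the two series agree on the wall $t_i=t_k$. Thus (4) defines a polynomial $\Theta_P$ in $c,d$ with coefficients in the Chow ring.

The global series $1+ct_i$ and $1-dt_i$ equal $1$ in the Chow ring, and $v_\sigma$ is additive under Minkowski sums. Hence $\Theta_P$ is translation invariant, and
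$$\Theta_{P+R}=\Theta_P\Theta_R,\qquad \Theta_M=\mathsf S_M(c)\,\mathsf Q_M(d)\quad\text{for a matroid }M.\tag{5}$$

**Lemma 7.** *For every polymatroid $P$ on $E$, we have $L_P=\langle\Theta_P\rangle_E$.*

*Proof.* We use induction on $|P|$. If every range contains at most two integers, then $P$ is a translate of a matroid, and the claim follows from (5) and (B1).

Otherwise, choose $e$ with range $[\ell,h]$ and an integer $j$ with $\ell<j<h$. Let $P^-$, $P^+$ and $P^0$ be the subsets of $P$ given by $u_e\le j$, $u_e\ge j$ and $u_e=j$. These are polymatroids on $E$, each smaller than $P$. From (3) and $x+y-z=1$ we get
$$\mathscr T_P=\mathscr T_{P^-}+\mathscr T_{P^+}-\mathscr T_{P^0}.$$
It suffices to prove the same relation for $\Theta$. It follows once we show that, for every $\sigma$,
$$\{v_\sigma(P),\,v_\sigma(P^0)\}=\{v_\sigma(P^+),\,v_\sigma(P^-)\}\quad\text{as multisets.}\tag{6}$$

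Let $v=v_\sigma(P)$, and suppose that $v_e\ge j$. The other case is symmetric. Then $v=v_\sigma(P^+)$.

Let $u=v_\sigma(P^-)$, and suppose that $u_e<j$. Then $u\ne v$, and the first index $i$ at which they differ has $v_i>u_i$. The exchange axiom gives a later index $k$ with $u+\varepsilon_i-\varepsilon_k\in P$. This vector is lexicographically larger than $u$. It lies in $P^-$, since its $e$-coordinate is at most $u_e+1\le j$. This is a contradiction.

Hence $u_e=j$, so $u=v_\sigma(P^0)$. This proves (6). ∎

### 6.3. Proof of Theorem 5, parts 2 and 3

Translate $P$ so that all its coordinates are nonnegative. Choose disjoint nonempty sets $E_i$, for $i\in E$, with $|E_i|\ge\max_{u\in P}u_i$. Let $\widetilde E$ be their union, and put $m=|\widetilde E|-n$. We define two matroids on $\widetilde E$.

- The bases of $M$ are the sets $B$ with $(|B\cap E_i|)_{i\in E}\in P$. This is the standard lift of a polymatroid to a matroid [He], also used in [CHLSW]. Every element of $P$ arises from a basis of $M$.
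- The matroid $N$ is the direct sum of the rank-one uniform matroids on the sets $E_i$. It has rank $n$.

Let $\delta:\mathbb R^E\to\mathbb R^{\widetilde E}$ be the map that repeats the coordinate $t_i$ on all of $E_i$. It sends cones of the braid fan to cones of the braid fan, so it induces a toric morphism $\delta:V_E\to V_{\widetilde E}$. Pullback along this morphism is composition of piecewise polynomials with $\delta$.

The subspace $W=\delta(\mathbb C^E)$ realizes $N$. The morphism maps the torus of $V_E$ isomorphically onto the intersection of $\mathbb PW$ with the torus of $V_{\widetilde E}$. By (B2),
$$\delta_*[V_E]=[w^m]\,\mathsf Q_N(w).\tag{7}$$

Clearly $\delta^*\alpha=\alpha$ and $\delta^*\beta=\beta$. We also have
$$\delta^*\Theta_M=\Theta_P.\tag{8}$$
To see this, let $t$ lie in the interior of the chamber $\sigma$. Let $\widetilde\sigma$ be an order on $\widetilde E$ that lists the blocks $E_i$ one after another in the order $\sigma$. Its chamber contains $\delta(t)$, so the basis $B_{\widetilde\sigma}$ of $M$ has maximum $\delta(t)$-weight. Hence the vector $(|B_{\widetilde\sigma}\cap E_i|)_i$ maximizes $\langle t,\cdot\rangle$ on $P$, and it equals $v_\sigma(P)$ by (F2). Substituting in (4) gives (8).

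Lemma 7, equations (5), (7), (8) and the projection formula now yield
$$L_P=[w^m]\,\bigl\langle\mathsf S_M(c)\,\mathsf Q_M(d)\,\mathsf Q_N(w)\bigr\rangle_{\widetilde E}.$$
The bracket is denormalized Lorentzian by (B3). Hence so is its coefficient of $w^m$. This proves part 2.

For part 3, Lemma 7 and (5) show that the alternating sum equals
$$\Bigl\langle\Theta_P\prod_{s=1}^k(\Theta_{R_s}-1)\Bigr\rangle_E .$$
Translate each $R_s$ into the nonnegative orthant. Take the blocks large enough that $P,R_1,\dots,R_k$ all lift to matroids $M,M_1,\dots,M_k$ on the same set $\widetilde E$. As above, the expression becomes
$$[w^m]\,\Bigl\langle\mathsf Q_N(w)\,\mathsf S_M(c)\,\mathsf Q_M(d)\prod_{s=1}^k\bigl(\mathsf S_{M_s}(c)\,\mathsf Q_{M_s}(d)-1\bigr)\Bigr\rangle_{\widetilde E}.$$
Subtracting $1$ only removes the constant term of each factor. So every coefficient of this expression is a sum of intersection numbers occurring in (B3), and is nonnegative. ∎

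### 6.4. Proof of Corollary 6

From the definitions,
$$L_P(a,0,c,0)=a^{n-1}I_P(c/a),\qquad L_P(0,b,0,d)=b^{n-1}X_P(d/b).$$
Both forms are denormalized Lorentzian by Theorem 5. This proves part 1.

By Kálmán and Postnikov [KP] (see also [GJK, §1]), the $h^*$-polynomial of the root polytope of a connected bipartite graph is the interior polynomial of the associated hypergraph. This gives part 2.

For part 3, the set $P=\{(-u(E),u):u\in J\}$ is a polymatroid on $\{0\}\sqcup E$; see [Fu]. Order the new element $0$ first. If $u_i>0$, one unit can be moved from $i$ to $0$, so $i$ is not internally active. If $u_i=0$, no unit can be removed from $i$, so $i$ is internally active. Hence $I_P(x)=\sum_{u\in J}x^{|\operatorname{supp}u|}$, and part 1 applies. ∎
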